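\documentclass[12pt,leqno,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dpn}{dp}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}

\title[Connectivity and the equivalence problem]{Connectivity of the Milnor fibre and the equivalence of tube and sphere fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

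\begin{abstract}
We prove that the tube and sphere fibrations of a real isolated singularity $(\bR^m,0)\to(\bR^p,0)$ are equivalent when $p\ge4$ and $m\ne p+4$, apart from a genuine exception at $(m,p)=(16,9)$, and that this fails for $p=3$. For germs with radial discriminant and $k$-connected fibre we prove, under mild conditions, equivalence over bases of homotopy dimension at most $2k-1$. This bound is optimal for every $k\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

Under suitable regularity conditions, a real analytic map germ $G:(\bR^m,0)\to(\bR^p,0)$, $m>p\ge2$, carries two fibrations over the same base: the restriction of $G$ to a Milnor tube, and the restriction of $G/\|G\|$ to a small sphere. For holomorphic functions Milnor \cite{Mi} identified them by the flow of a vector field.

Ara\'ujo dos Santos, Ribeiro and Tib\u ar \cite{ART} studied both fibrations for germs with radial discriminant. They proved that the fibres are isotopic, so that the fibrations agree over each \emph{contractible} component of the base \cite[Theorem 4.6]{ART}. Their \emph{Equivalence Conjecture} says that the fibrations agree over every component, and they single out Milnor's original setting of isolated singularities as unsolved. The conjecture holds in the presence of symmetries, and under other conditions which produce Milnor's vector field \cite{ART,AR}. Cisneros-Molina and Menegon \cite{CM}, following \cite{CSS}, assert that this vector field always exists and deduce the conjecture\footnote{See Theorems 3.8 and 5.9 of the corrected version of \cite{CM}. The maps of our Section \ref{s:ex} show that these assertions do not hold; see also Remark \ref{r:field}.}.

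\medskip

We show that the answer depends on the connectivity of the fibre. Suppose that $G^{-1}(0)\not\subset\Sing G$ and that $m-p\ge5$. If the fibre is $k$-connected, where $1\le k\le m-p-3$, then \emph{the fibrations are equivalent over every component of homotopy dimension at most $2k-1$} (Theorem \ref{t:main}). For every $k\ge1$ this becomes false in dimension $2k$, even topologically (Theorem \ref{t:sharp}).

For isolated singularities with $m\ne p+4$ we obtain the following. \emph{If $p\ge4$, the Equivalence Conjecture holds in dimensions $(m,p)$ if and only if $(m,p)\ne(16,9)$} (Theorems \ref{t:isol} and \ref{t:hopf}). \emph{If $p=3$, it holds when the link is connected, and it fails in general for all even $m\ge12$} (Theorems \ref{t:isol} and \ref{t:three}). We do not settle the case $m=p+4$, nor disconnected links for $p=3$ and the other values of $m$. For $p=2$ we only treat simply connected fibres.

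\medskip

Instead of looking for a vector field on the whole ball, we regard the region between the tube and the sphere as a bundle of product cobordisms and apply pseudoisotopy theory. Connectivity estimates of the kind we need go back to Cerf \cite{Ce}, Morlet, and Burghelea, Lashof and Rothenberg \cite{BLR}; ours are deduced from \cite{GKK,GRW,KK}. The counterexamples use Looijenga's doubling \cite{Lo}, surgeries on higher open books as in \cite{AHSS}, and Artin spinning. They are detected by a double point count in the manner of Dax \cite{Da}. That such counts can obstruct homeomorphisms, and not only diffeomorphisms, is a theme of \cite{BG}.

\section{The tube and sphere fibrations}

\subsection{Admissible germs}
We follow the terminology of \cite{ART}. Put $V_G=G^{-1}(0)$, $\Psi_G=G/\|G\|$, $\rho=\|x\|^2$, $n=m-p$ and $I=[0,1]$. Let $S$ be the unit sphere of $\bR^p$.

The germ $G$ is \emph{nice} if its image and $G(\Sing G)$ are well defined as set germs. Its discriminant $\Disc G$ is then the closure of $G(\Sing G)$ together with the boundary of the image, and is called \emph{radial} if it is a cone. The Milnor set $M(G)$ is the critical set of $(G,\rho)$. The map $\Psi_G$ is \emph{$\rho$-regular} if its restriction to every small sphere is a submersion outside $G^{-1}(\Disc G)$.

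\begin{definition}
We call $G$ \emph{admissible} if it is nice, $\Disc G$ is radial, $\Psi_G$ is $\rho$-regular, and
\begin{equation}\label{eq:tame}
\overline{M(G)\m G^{-1}(\Disc G)}\cap V_G\subset\{0\}.
\end{equation}
\end{definition}

By \cite[\S2.3, Theorem 3.6]{ART}, an admissible germ has, for $0<\eta\ll\e\ll1$, the \emph{tube fibration} and the \emph{sphere fibration}
\begin{align*}
G/\eta&:B^m_\e\cap G^{-1}(S^{p-1}_\eta\m\Disc G)\to S\m\Disc G,\\
\Psi_G&:S^{m-1}_\e\m G^{-1}(\Disc G)\to S\m\Disc G,
\end{align*}
where $B^m_\e$ is the open ball. They are \emph{equivalent} if they are isomorphic as smooth bundles. They are \emph{topologically equivalent} if some homeomorphism of the total spaces covers a homeomorphism of the base.

For an isolated singularity one has $\Disc G=\{0\}$, and the only condition which is not automatic is $\rho$-regularity. It is necessary for the sphere fibration to exist.

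\subsection{The cobordism between the tube and the sphere}
Let $G$ be admissible and let $\Gamma$ be one of the finitely many components of $S\m\Disc G$.

\begin{lemma}\label{l:cob}
There is a smooth bundle $W\to\Gamma$ of compact cobordisms, with boundary $E_0\cup(\partial E_0\times I)\cup E_1$, such that:
\begin{enumerate}
\item[(a)] the interiors of $E_0$ and $E_1$ are equivalent to the tube and the sphere fibration over $\Gamma$, respectively;
\item[(b)] each fibre has a product structure, that is, a diffeomorphism $E_{0,y}\times I\to W_y$ which is the given one on the bottom and on the side;
\item[(c)] if $V_G\not\subset\Sing G$, then $\partial E_0\to\Gamma$ has a section.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y_0\in\Gamma$. By the proof of \cite[Theorem 4.6]{ART}, for small $\e$ the single fibre $\Psi_G^{-1}(y_0)\cap\overline{B^m_\e}$ has a vector field $\nu$ along which $\|x\|$ and $\|G\|$ have positive derivative. By \eqref{eq:tame}, for small $\eta$ and $\delta$ the map $(\Psi_G,\|G\|,\|x\|)$ is a proper submersion over $\Gamma\times(0,\eta+2\delta]\times[\e-2\delta,\e]$. We trivialise it along the two intervals. Put $a=\|G\|-\eta$, $b=\e-\|x\|$, and
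\[
W=\{x\mid a\ge0,\ b\ge0,\ a+b\ge\delta,\ \Psi_G(x)\in\Gamma\}.
\]
Its faces are $E_0=\{a=0\}$, $E_1=\{b=0\}$ and $\{a+b=\delta\}\cong\partial E_0\times I$. The map $\Psi_G$ is a proper submersion on $W$, on its faces and on its corners, so it is a bundle projection. The tube and sphere fibrations arise from $E_0$ and $E_1$ by adding open collars, which gives (a).

By a partition of unity we may take $\nu=\partial_a-\partial_b$ near the side of $W_{y_0}$. The flow then gives a product structure on $W_{y_0}$, and (b) follows because $\Gamma$ is connected.

In case (c), there is a point of $V_G\cap S_\e^{m-1}$ at which $G|S^{m-1}_\e$ is a submersion. A local section of this map gives, for small $\eta$, a section of $\{a=b=0\}\cong\partial E_0$.
\end{proof}

Let $F$ be the compact fibre of $E_0$. Let $P(F)$ be its group of \emph{pseudoisotopies}: the diffeomorphisms of $F\times I$ which are the identity near $F\times\{0\}\cup\partial F\times I$. For a disc $D=D^n\subset\Int F$, extension by the identity makes $P(D)$ a subgroup of $P(F)$. This subgroup does not affect our problem, since it can be pushed off to infinity.

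\begin{proposition}\label{p:absorb}
Suppose that $V_G\not\subset\Sing G$, that $\Gamma$ has the homotopy type of a complex of dimension at most $r$, and that $P(F)/P(D)$ is $(r-1)$-connected. Then the two fibrations are equivalent over $\Gamma$.
\end{proposition}

\begin{proof}
Take a fibrewise half-disc neighbourhood of the section of $\partial E_0$. It meets $\Int E_{0,y}$ in a closed subset $R_y$ diffeomorphic to a closed half-space. Choose a subbundle of discs $D_y\subset\Int R_y$.

The restrictions to $(E_{0,y}\m\Int D_y)\times I$ of the product structures on $W_y$ form a bundle over $\Gamma$ with fibre homotopy equivalent to $P(F)/P(D)$. By obstruction theory it has a section, which we may take smooth. At the top we get a smooth family of embeddings $e_y:E_{0,y}\m\Int D_y\to E_{1,y}$. Locally in $y$ they extend to diffeomorphisms $E_{0,y}\to E_{1,y}$.

Consider the diffeomorphisms $\Int E_{0,y}\to\Int E_{1,y}$ which agree with $e_y$ outside $R_y$. They form a principal homogeneous space for the group of diffeomorphisms of $\bR^n$ which fix the half-space $\{x_n\le0\}$ pointwise. This group is smoothly contracted by $f\mapsto f(tx)/t$, $t\to0$. Hence the local extensions can be patched to an isomorphism $\Int E_0\to\Int E_1$.
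\end{proof}

\section{Equivalence of the tube and sphere fibrations}

\begin{theorem}\label{t:main}
Let $G$ be admissible, with $n=m-p\ge5$ and $V_G\not\subset\Sing G$. Let $F$ be the fibre over a component $\Gamma$ of $S\m\Disc G$. The tube and sphere fibrations are equivalent over $\Gamma$ in each of the following cases:
\begin{enumerate}
\item[(a)] $F$ is $k$-connected, $1\le k\le n-3$, and $\Gamma$ has the homotopy type of a complex of dimension at most $2k-1$;
\item[(b)] $F$ is contractible.
\end{enumerate}
\end{theorem}

The condition on $\Gamma$ holds whenever $p\le2k$. If $\Disc G\neq\{0\}$ it also holds for $p=2k+1$, since $\Gamma$ is then an open manifold. By Proposition \ref{p:absorb}, the theorem follows from Proposition \ref{p:conn} below.

\subsection{Pseudoisotopies of highly connected manifolds}
Let $\cP(F)=\operatorname{colim}_rP(F\times I^r)$ be the stable pseudoisotopy space. We use four known results.

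\smallskip\noindent
(P1) \cite{Ce} \emph{If $F$ is simply connected and $n\ge5$, then $P(F)$ is connected.}

\smallskip\noindent
(P2) \cite[Theorem A]{GKK} \emph{Let $F_*\subset\Int F$ be a compact submanifold of codimension $0$. Suppose that $\overline{F\m F_*}$ is built from a collar of $\partial F$ by handles of index at most $q\le n-3$. Then $P(F)/P(F_*)\to\cP(F)/\cP(F_*)$ is $(2n-q-5)$-connected.}

Here $P(F)/P(F_*)$ is the space of concordance embeddings of $\overline{F\m F_*}$ in $F$, by isotopy extension and Hudson's theorem. The cited result concerns one stabilisation, and each further one is more highly connected.

\smallskip\noindent
(P3) \emph{If $F$ is $k$-connected and $k\ge2$, then $\cP(F)/\cP(D)$ is $(2k-2)$-connected.}

Indeed, $\cP$ is a homotopy functor, and this quotient is its reduced part $\widetilde\cP(F)$. For a $k$-connected $X$, each of the two cones of $\Sigma X$ is built from $X$ by cells of dimension at least $k+2$. Morlet's disjunction lemma \cite[Lemma 7.4, $r=1$]{GK} therefore shows that $\widetilde\cP(X)\to\Omega\widetilde\cP(\Sigma X)$ is $(2k-1)$-connected. The colimit of the spaces $\Omega^r\widetilde\cP(\Sigma^rX)$ is weakly contractible, since the derivative of $\cP$ at a point vanishes \cite[\S3]{Go}.

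\smallskip\noindent
(P4) \cite{GRW}, \cite[\S6]{KK} \emph{Let $C$ be a compact simply connected manifold of dimension at least $5$, with $\partial C=\partial_0C\cup\partial_1C$ and $\partial_1C\to C$ a homotopy equivalence. Let $N$ be a simply connected manifold of the same dimension, with $\partial_0C\subset\partial N$. Then the space of smooth embeddings $C\to N$ relative to $\partial_0C$ is non-empty and weakly contractible.}

\begin{proposition}\label{p:conn}
Let $F$ be a compact manifold of dimension $n\ge5$ with non-empty boundary. Then $P(F)/P(D)$ is:
\begin{enumerate}
\item[(a)] $(2k-2)$-connected, if $F$ is $k$-connected and $1\le k\le n-3$;
\item[(b)] weakly contractible, if $F$ is contractible;
\item[(c)] $3$-connected, if $n=5$ and $F$ is $3$-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $k=1$ of (a) is (P1). So let $F$ be $k$-connected with $k\ge2$.

\smallskip\noindent
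\emph{Step 1.} Suppose that $F_*$ is as in (P2) and that $D\subset F_*\subset D'$ for a larger disc $D'\subset\Int F$. Consider
\[
\pi_i\bigl(P(F)/P(D)\bigr)\to\pi_i\bigl(P(F)/P(F_*)\bigr)\to\pi_i\bigl(\cP(F)/\cP(F_*)\bigr).
\]
The first map is injective, since its composite with the map to $\pi_i(P(F)/P(D'))$ is bijective. The second is injective for $i\le2n-q-6$. Their composite factors through $\pi_i(\cP(F)/\cP(D))$. By (P3),
\begin{equation}\label{eq:min}
P(F)/P(D)\ \text{ is }\ \min(2k-2,\,2n-q-6)\text{-connected}.
\end{equation}

\noindent
\emph{Step 2.} For (a), push $F$ into its interior and triangulate it. The $k$-skeleton has codimension at least $3$. By Stallings' engulfing theorem \cite{St} it lies in an open set homeomorphic, and so diffeomorphic, to $\bR^n$. Hence a thin regular neighbourhood $F_*$ of it lies in a smooth disc. The manifold $F$ is obtained from $F_*$ by handles of index at least $k+1$, so we may take $q=n-k-1$. Then $2n-q-6=n+k-5\ge2k-2$, and \eqref{eq:min} gives (a).

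\smallskip\noindent
\emph{Step 3.} Suppose $F=F'\cup C$, where $C$ is as in (P4), $\partial_0C$ is a component of $\partial F$, and $\partial_1C=F'\cap C$. The space of concordance embeddings of $C$ in $F$ fibres over the space of embeddings $C\to F$ relative to $\partial_0C$. The fibre is the space of embeddings $C\times I\to F\times I$ relative to $C\times\partial I\cup\partial_0C\times I$. Both are weakly contractible by (P4), so $P(F')\to P(F)$ is a weak equivalence. Taking $F'=D$ proves (b).

In case (c), Poincar\'e duality shows that each component of $\partial F$ is a homology $4$-sphere. It bounds a contractible manifold \cite{Ke}, and removing a disc from the latter gives a cobordism $C$ to $S^4$. By (P4), $C$ embeds in $F$. Remove it, and repeat for each boundary component. We reach a $3$-connected $F'$ bounded by standard spheres, with $P(F')\simeq P(F)$. There are no exotic $5$-spheres \cite{KM}, so $F'$ is $S^5$ minus open discs. Now \eqref{eq:min} applies to $F'$ with $F_*=D$, $q=1$ and $k=3$.
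\end{proof}

\subsection{Isolated singularities}

\begin{theorem}\label{t:isol}
Let $G:(\bR^m,0)\to(\bR^p,0)$ have an isolated singularity, with $m>p$, $m\ne p+4$, and $\Psi_G$ $\rho$-regular. The tube and sphere fibrations are equivalent in each of the following cases:
\begin{enumerate}
\item[(a)] $p\ge4$, unless $(m,p)=(16,9)$ and $V_G=\{0\}$;
\item[(b)] $p=3$ and the link $K=V_G\cap S^{m-1}_\e$ is non-empty and connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $K\ne\emptyset$, so that $V_G\not\subset\Sing G$. By general position $S_\e^{m-1}\m K$ is $(p-2)$-connected, and a meridian of $K$ is a section of the sphere fibration. Hence $F$ is $(p-2)$-connected, as in \cite[\S11]{Mi}. In case (b), Alexander duality shows that the meridian generates $\pi_2(S_\e^{m-1}\m K)$, so $F$ is $2$-connected.

If $n\le3$, then $F$ is contractible and hence a disc, by the Poincar\'e conjecture when $n=3$. Proposition \ref{p:absorb} applies trivially. Let $n\ge5$. Case (b) follows from Theorem \ref{t:main} with $k=2$. Case (a) splits as follows.
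\begin{itemize}
\item If $n>p$, take $k=p-2$. Then $2k-1\ge p-1$ because $p\ge4$.
\item If $n=p\ge6$, take $k=p-3$. Again $2k-1\ge p-1$.
\item If $n=p=5$, use Propositions \ref{p:conn}(c) and \ref{p:absorb}.
\item If $n<p$, then $F$ is contractible, and Theorem \ref{t:main}(b) applies.
\end{itemize}

Now let $K=\emptyset$ and $p\ge4$. Then $S^{m-1}$ fibres over $S^{p-1}$. By \cite{Br} the fibre is a homotopy sphere of dimension $1$, $3$ or $7$, and by the Gysin sequence $p-1=n+1$. So only $(m,p)=(8,5)$ has to be treated. Here $F=S^3$, and by \cite{Ha} the bundles $E_0$, $E_1$ are the sphere bundles of vector bundles $\xi_0$, $\xi_1$ of rank $4$ over $S^4$.

The union of $W$ and the disc bundle of $\xi_0$ is a $D^4$-bundle with boundary $E_1$. By the Alexander trick it is topologically isomorphic to the disc bundle of $\xi_1$. Thus $\xi_0$ and $\xi_1$ are isomorphic as topological microbundles. They therefore have the same Euler class and, by Novikov's theorem, the same Pontryagin class. These two classes classify oriented bundles of rank $4$ over $S^4$, so $E_0\cong E_1$.
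\end{proof}

\section{Twisted fibrations}

We now show that families of pseudoisotopies do occur between the tube and the sphere, and that they can change the topological type of the fibration.

\subsection{Realisation by polynomial maps}
Let $g:S^{m-1}\to\bR^p$ be a smooth map which is odd or even, with zero set $K$. Assume that $\pi=g/\|g\|$ is a submersion on $E=S^{m-1}\m K\neq\emptyset$, and that one of the following holds:
\begin{enumerate}
\item[(i)] $0$ is a regular value of $g$;
\item[(ii)] $g$ is the restriction of a homogeneous polynomial map, and for some $c>0$ we have $\|\lambda\circ dg\|\ge c\|\lambda\|\,\|g\|$ near $K$, for all linear forms $\lambda$.
\end{enumerate}
In both cases $g$ is a proper submersion over a small punctured ball. Hence $\pi:E\to S$ is a bundle, obtained from a compact one by adding an open collar.

Write $y=(y',y_p)\in\bR^p$. A \emph{box} is a set $O=I^{p-2}\times I\subset S\cap\{y'\ne0,\ y_p>0\}$ with coordinates $(\sigma,s)$, where $\sigma$ is a coordinate for $y'/\|y'\|$ and $s$ is a coordinate for $y_p$. Let $C\times O\subset E$ be a trivial subbundle, with $C$ compact of codimension $0$ in the fibre, which is disjoint from its antipodal image.

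Let $\Theta_\sigma\in P(C)$, $\sigma\in I^{p-2}$, be a smooth family which is the identity for $\sigma$ near $\partial I^{p-2}$. From now on, pseudoisotopies are taken to be products near the top. On $C\times O$ put
\[
\pi^\Theta(x,\sigma,s)=\bigl(\sigma,\ \mathrm{pr}_I\,\Theta_\sigma(x,s)\bigr).
\]
Extend this to the antipodal image with the parity of $g$, and by $\pi$ elsewhere. We call the resulting bundle $\pi^\Theta$ a \emph{twist} of $\pi$. Using $\Theta$ as a chart, one sees that it is obtained from $\pi$ by cutting along $C\times I^{p-2}\times\{1\}$, regluing by the top ends of the $\Theta_\sigma$, and doing the same on the antipodal side.

\begin{proposition}\label{p:real}
For every twist $\pi^\Theta$ there is an admissible polynomial map $G:\bR^m\to\bR^p$, with $\Disc G=\{0\}$, whose sphere fibration is equivalent to $\pi$ and whose tube fibration is equivalent to $\pi^\Theta$. In case {\rm(i)} it has an isolated singularity, with link diffeomorphic to $K$. In case {\rm(ii)}, $V_G\not\subset\Sing G$ provided $K$ contains a regular point of $g$.
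\end{proposition}

\begin{proof}
Let $\varpi:\bR^p\m\{0\}\to S$ be the projection along the orbits of the action $t*y=(ty',t^3y_p)$, $t>0$. It is a diffeomorphism on each sphere centred at $0$.

\smallskip\noindent
\emph{Step 1.} Choose $r>0$ so that $g$ is a submersion on $\{0<\|g\|\le2r\}$ and $\|g\|>2r$ on $C\times O$. Let $u_0$ be a positive smooth function of $\|g\|$ which is constant near $K$ and equals $1/\|g\|$ where $\|g\|\ge r$.

For $y\in O$, the map $v\mapsto\varpi(vy)$ is a diffeomorphism from $(0,\infty)$ onto the open arc of the meridian through $y$ between the equator and the pole. So there is a unique smooth function $v>0$, equal to $1$ outside $\pm(C\times O)$, such that $u=u_0v$ satisfies $\varpi(ug)=\pi^\Theta$ on $\{\|g\|\ge r\}$. The function $u$ is even. On $\{0<\|g\|\le2r\}$ the map $(\varpi(ug),\|g\|)$ is a proper submersion. Hence $\varpi(ug)$ is a bundle equivalent to $\pi^\Theta$, while $ug/\|ug\|=\pi$.

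\smallskip\noindent
\emph{Step 2.} In case (i), let $H$ be a polynomial map of the parity of $g$ which is $C^1$-close to $ug$ on the sphere. In case (ii), let $H=u'g$, where $u'$ is an even polynomial $C^1$-close to $u$. Multiplying monomials by powers of $\|x\|^2$, we may assume that $H$ is homogeneous, of some degree $e>1$.

All the maps $g_\tau=(1-\tau)ug+\tau H$, $\tau\in I$, are submersions over a fixed punctured ball. This is clear in case (i). In case (ii) we have $g_\tau=u_\tau g$ with $du_\tau$ small near $K$, and there
\[
\|\lambda\circ dg_\tau\|\ge(cu_\tau-\|du_\tau\|)\,\|\lambda\|\,\|g\|.
\]
By compactness of the remaining region, $g_\tau/\|g_\tau\|$ and $\varpi g_\tau$ are submersions wherever $g_\tau\ne0$. Lift $\partial/\partial\tau$ to a vector field which preserves the projection in question and, near the zero set, preserves $g_\tau$. Its flow shows that $H/\|H\|$ is equivalent to $\pi$, and that $\varpi H$ is equivalent to $\pi^\Theta$.

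\smallskip\noindent
\emph{Step 3.} Define
\[
G=(H_1,\dots,H_{p-1},\ \|x\|^{2e}H_p),\qquad\text{so that}\quad G(tx)=t^e*G(x).
\]
Since $\varpi H$ is a bundle projection onto $S$, the map $G$ is a submersion off $V_G$ and the image of every ball contains a neighbourhood of $0$. So $G$ is nice and $\Disc G=\{0\}$. Each regular point of $H|S^{m-1}$ in $V_G$ spans a ray of regular points of $G$, which gives the last two assertions.

The set $M(G)\m V_G$ lies in the cone over a compact subset of $S^{m-1}\m V_G$, so \eqref{eq:tame} holds. On each sphere, $G$ differs from $H$ by a positive diagonal matrix. Hence $\Psi_G$ is $\rho$-regular and the sphere fibration is equivalent to $H/\|H\|$. Finally, radial projection identifies the tube fibration with the restriction of $\varpi H$ to $\{\|\e^e*H\|>\eta\}$, up to a diffeomorphism of $S$ isotopic to the identity. For small $\eta$ this restriction only removes a collar.
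\end{proof}

\subsection{The double point number}\label{ss:dp}
Fix $k\ge1$ and $p=2k+1$, so that $S=S^{2k}$. Let $j$ be the odd one of $k+2$ and $k+3$. Choose $l\ge j$ so that
\[
n=q+k+2\ \text{ is odd},\qquad\text{where } q=j+l.
\]
Put $A=S^j\times S^l$ and fix a small disc $D^q\subset A$. We use Alexander--Spanier cochains with real coefficients. Note that
\begin{equation}\label{eq:low}
H^i(A\times S)=H^i(S)\quad\text{for }i<j;\qquad\text{in particular } H^k(A\times S)=0.
\end{equation}
For a cochain $c$ on $A$, or on $A\times S\times I$, write $c_1$ and $c_2$ for its two pull-backs to $A\times A$, or to $A\times A\times S\times I$. Let $\Delta\subset A\times A$ be the diagonal and $A^{(2)}$ its complement.

Let $\alpha$ be a cocycle on $A$ which vanishes on $D^q$ and represents the fundamental class of the factor $S^j$. Let $\kappa$ be a cocycle on $A\times A$ representing the pull-back of the diagonal class of $S^l\times S^l$. Since $j$ is odd, $(\alpha_1-\alpha_2)\kappa$ represents, up to sign, the class dual to $\Delta$. We can therefore fix a cochain $\vartheta$ on $A^{(2)}$ with $d\vartheta=(\alpha_1-\alpha_2)\kappa$.

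These two cochains define an element of $H^q(A\times A,A^{(2)})=\bR$, which must be the Thom class up to sign. Consequently, on pairs of distinct points of $D^q$, the cochain $\vartheta$ is a cocycle, and it represents the pull-back of a fundamental class of $S^{q-1}$ by the Gauss map $(a,a')\mapsto(a-a')/\|a-a'\|$.

Let $E\to S$ be a bundle of oriented $n$-manifolds, with classes $\beta\in H^{k+1}(E)$ and $h\in H^j(E)$. A \emph{test homotopy} is a continuous map $\Phi:A\times S\times I\to E$ over $S$ such that $\Phi_0$ and $\Phi_1$ are injective, $\Phi^*\beta=0$ and $\Phi^*h=[\alpha]$. Put
\[
Y=A^{(2)}\times S\times(0,1),\qquad\Lambda=\{(a,a',b,\tau)\in Y\mid\Phi(a,b,\tau)=\Phi(a',b,\tau)\}.
\]
The set $\Lambda\cup(\Delta\times S\times I)$ is compact. Choose cocycles for $\beta$ and $h$, and cochains with $d\mu=\Phi^*\beta$ and $d\zeta=\Phi^*h-\alpha$. Then
\[
t=\mu_1-\mu_2,\qquad\theta=\vartheta+(\zeta_1-\zeta_2)\kappa
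\]
are cocycles on $\Lambda$, and $t$ vanishes on $\Delta\times S\times I$. They define classes $t\in H^k_c(\Lambda)$ and $\theta\in H^{q-1}(\Lambda)$. These are independent of the choices. Indeed, by \eqref{eq:low}, the cochains $\mu$ and $\zeta$ can only change by coboundaries and by cochains pulled back from $E$, and the latter cancel on $\Lambda$.

The Thom class of the diagonal of $E\times_SE$ pulls back to an element of $H^n(Y,Y\m\Lambda)$. By Alexander duality this is a linear form $[\Lambda]$ on $H_c^{q+k-1}(\Lambda)$, since $\dim Y-n=q+k-1$.

\begin{definition}
The \emph{double point number} of $\Phi$ is $\dpn(\Phi)=\langle t\,\theta,[\Lambda]\rangle\in\bR$.
\end{definition}

It vanishes if every $\Phi_\tau$ is injective, and it is additive under concatenation. Up to sign it is preserved by topological open embeddings of bundles which respect $\beta$ and $h$, including those which cover a non-trivial homeomorphism of $S$.

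\begin{lemma}\label{l:vanish}
Let $M=M'\times\bR$ be a connected oriented $n$-manifold, and let $U=U'\times\bR$ be an open subset with $H^{k+1}(U)=0$. Let $\Phi$ be a test homotopy in $M\times S$, for any classes $\beta$ and $h$, such that $\Phi_0$ and $\Phi_1$ map into $U\times S$. Then $\dpn(\Phi)=0$.
\end{lemma}

\begin{proof}
We have $H^{k+1}(M\times S)=H^{k+1}(M')\oplus H^{k+1}(S)$, and the second component of $\beta$ is zero because $\Phi_0^*\beta=0$. Represent $\beta$ by a cocycle on $M'$ which vanishes on $U'$, and $h$ by a cocycle on $M'\times S$. Since $H^{k+1}(A\times S\times(I,\partial I))=H^k(A\times S)=0$, we may choose $\mu$ to vanish at both ends of the homotopy.

Let $\Lambda'\supset\Lambda$ be the set of points of $Y$ at which only the $M'$-components of the two values of $\Phi$ are required to agree. With our choices, the same formulas extend $t$ to $H^k_c(\Lambda')$ and $\theta$ to $H^{q-1}(\Lambda')$. So it suffices to show that $[\Lambda]$ maps to zero in $H^n(Y,Y\m\Lambda')$. This holds because the diagonal of $M$ bounds the closed set $\Delta_{M'}\times\{x_1\ge x_2\}$ inside $\Delta_{M'}\times\bR^2$.
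\end{proof}

\subsection{A twist which changes the topological type}
We keep the notation of \S\ref{ss:dp}.

\begin{definition}\label{d:model}
An odd map $g:S^{m-1}\to\bR^p$ as in Proposition \ref{p:real}, with $m=n+p$, is a \emph{model} if its bundle $E$ has the form $(M\times S)\m L$, where $M\supset U$ are as in Lemma \ref{l:vanish}, $L$ is a closed subbundle of submanifolds, and the following hold.
\begin{enumerate}
\item[(M1)] Each component of $L$ either has codimension greater than $j+1$, or is a copy of $A\times S$ in $U\times S$ with trivial normal bundle. We call the latter \emph{$A$-components}.
\item[(M2)] Each end of the fibre of $E$ is a cylinder on a closed manifold $Z$, and $\dim H^{k+1}(Z)=1$ only for the ends around the $A$-components.
\item[(M3)] There are distinct $A$-components $A_0$ and $A_1$, with $A_0$ constant over $S$, which have arbitrarily close push-offs that are fibrewise homotopic in $E$.
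\item[(M4)] Some $h\in H^j(M)$ restricts to $[\alpha]$ on $A_0$. Some $\beta\in H^{k+1}(M)$ takes the value $1$ on an embedded sphere with trivial normal bundle.
\item[(M5)] The antipodal map has the form $(x,b)\mapsto(\bar x,-b)$, for an involution of $M$, and takes $A_0$ to a component other than $A_0$ and $A_1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:twist}
The bundle $\pi$ of a model has a twist which is not topologically equivalent to $\pi$.
\end{proposition}

\begin{proof}
\emph{Step 1. A family of embeddings of $A$.} Fix a general point $b_0\in S$ with positive last coordinate. Move the sphere of (M4) off the fibre $L_{b_0}$, drag it along an arc until it touches $A_0$, and thicken it. We obtain $N\times D^q\subset M$, with $N=S^{k+1}\times[-1,1]$, which meets $L_b$ exactly in the disc $\{z_0\}\times D^q$ of $A_0$, for all $b$ in a small box $O$ around $b_0$.

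Let $\gamma=(c,r):I\to N\times I$ be an arc with $\gamma(x)=(z_0,x)$ near $\partial I$ and $0<r<1$ in the interior. Its \emph{spin} is the map
\begin{equation}\label{eq:spin}
D^q\to N\times D^q,\qquad xu\mapsto(c(x),r(x)u)\quad(x\in I,\ u\in S^{q-1}),
\end{equation}
which we extend to $A$ by the inclusion of $A_0$. It is an embedding if $\gamma$ is.

Isotope the straight arc to a zigzag whose part over $J=[1/3,2/3]$ consists of three strands $\{z_i\}\times J$, $i=1,2,3$. In $N\m\{z_2,z_3\}$, with base point $z_1$, let $\chi$ be a $(k+1)$-sphere generating $\pi_{k+1}(N)$, and let $\omega$ be the boundary of a ball which contains $z_2$ but not $z_3$. Represent the Whitehead product $[\chi,\omega]$ by a smooth map
\[
w:I^{2k}\times J\to N\m\{z_2,z_3\}
\]
equal to $z_1$ near the boundary. Replacing the first strand by the graph of $w(b,\cdot)$ gives a family of embedded arcs, parametrised by $b\in I^{2k}$. Put this cube inside $O$, undo the zigzag in a collar around it, and use the straight arc for all other $b\in S$. Spinning gives embeddings $f_b:A\to M$, $b\in S$.

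\smallskip\noindent
\emph{Step 2. Its double point number.} The Whitehead product is the map on $\partial(D^{k+1}\times D^{k+1})$ given by $\chi$ of the first coordinate on $D^{k+1}\times S^k$, and by $\omega$ of the second on $S^k\times D^{k+1}$. Shrink $\omega$ across its ball, passing $z_2$ once and transversally. The resulting map extends over $D^{k+1}\times D^{k+1}$ by $\chi$. This is a null-homotopy of $w$ in $N\m\{z_3\}$ which meets $z_2$ transversally, along a single sphere $S^k\times\{\mathrm{pt}\}$. After undoing the zigzag, spinning, and reversing time, we get a test homotopy $\Phi^0$ in $M\times S$ from the inclusion of $A_0$ to the family $f_b$.

Its double point set is transversal and has two components. One is $\Lambda_+\cong S^k\times S^{q-1}$, with $a$ on the first strand and $a'$ on the second. The other, $\Lambda_-$, is its image under the exchange of $a$ and $a'$.

Since $H^j(N)=0$, we may take $h=0$ near $N\times D^q$ and $\zeta=0$ on $D^q\times S\times I$. Then $\theta=\vartheta$. The Gauss map on $\Lambda_+$ is $\pm u$, so $\theta$ is a fundamental class of the factor $S^{q-1}$.

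The value of $t$ on $S^k\times\{u\}$ is the difference of the values of $\Phi^{0*}\beta$ on two chains which bound its two projections to $A\times S\times I$. On the second strand the $N$-coordinate is constant. On the first strand, move $S^k\times\{\mathrm{pt}\}$ to the moment before $\omega$ is shrunk, then move the point $\mathrm{pt}$ to $\partial D^{k+1}$, and cap off with $D^{k+1}\times\{\mathrm{pt}\}$. The two moves map to a path in $N$, and the cap maps by $\chi$. Hence $t$ has the value $\pm\beta(\chi)=\pm1$, and $\Lambda_+$ contributes $\pm1$.

The exchange multiplies the orientation of $Y$ by $(-1)^q$, the Thom class by $(-1)^n$, the class $t$ by $-1$, and $\theta$ by $(-1)^q$. The product of these signs is $+1$ because $n$ is odd. Therefore
\begin{equation}\label{eq:two}
\dpn(\Phi^0)=\pm2.
\end{equation}

\noindent
\emph{Step 3. The twist.} In \eqref{eq:spin}, let $u$ range over the lower hemisphere of $S^q$ instead, and extend from the half-disc to $D^q\times[-1,0]$ by the standard inclusion. This gives a family of concordances from $\{z_0\}\times D^q$ to $f_b(D^q)$, standard for $b$ near $\partial O$. The normal framings of a concordance which are standard on the bottom and the side form a contractible space. So the family extends to concordances of $T\times D^q$, for a small ball $T$ around $z_0$, again standard near $\partial O$.

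Write $b=(\sigma,s)$. Isotopy extension in the variable $s$ gives $\psi_{\sigma,s}\in P(N\times D^q)$ which carry the standard concordance to these. They are the identity for $s$ near $0$ and for $\sigma$ near $\partial I^{p-2}$, and are independent of $s$ near $1$. Each $\psi_{\sigma,1}$ fixes $T\times D^q\times I$ pointwise. Thus $\Theta_\sigma=\psi_{\sigma,1}^{-1}$ lies in $P(C)$, where $C$ is $N\times D^q$ minus a thin open tube around $\{z_0\}\times D^q$. Write $E^\Theta$ for the bundle $\pi^\Theta$.

In the cut and reglued description of $E^\Theta$ there are two maps over $S$. The first is an open embedding $\iota:E^\Theta\to M\times S$. It is given by the top end of $\psi_b$ over $O$, by the symmetric formula over $-O$, and by the inclusion elsewhere. Its image is the complement of a copy of $L$ in which $A_0$ is replaced by the family $f_b(A)$, the antipodal component is modified symmetrically, and the other components are unchanged.

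The second is a continuous map $\varkappa:E\to E^\Theta$. It is given on $C\times O$ by $(x,\sigma,s)\mapsto(\mathrm{pr}_C\,\Theta_\sigma(x,s),\sigma,s)$, by the symmetric formula on the antipodal image, and by the identity elsewhere.

Compose the homotopy of (M3), between close push-offs, with $\varkappa$. This gives a test homotopy $\Phi$ in $E^\Theta$ for the classes $\iota^*\beta$ and $\iota^*h$. The maps $\Phi_0$ and $\Phi_1$ can be taken arbitrarily far out in the ends around $A_0$ and $A_1$. In $M\times S$, concatenate $\Phi^0$, an isotopy from $f_b$ to its push-off $\iota\Phi_0$, and $\iota\Phi$. Lemma \ref{l:vanish} applies to the result, so \eqref{eq:two} gives $\dpn(\Phi)=\mp2$.

\smallskip\noindent
\emph{Step 4. Conclusion.} Suppose that $\varphi:E^\Theta\to E$ is a topological equivalence. The two bundles agree outside a compact set, so by (M2) the map $\varphi$ permutes the ends around the $A$-components. We may therefore choose $\Phi$ so that $\varphi\Phi_0$ and $\varphi\Phi_1$ map into $U\times S$.

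Let $\beta'$ and $h'$ be the classes on $E$ corresponding under $\varphi$ to $\iota^*\beta$ and $\iota^*h$. We claim that both extend to $M\times S$. By (M1) and the Thom isomorphism, the obstruction for $\beta'$ consists of its values on the meridians of the $A$-components. The meridian generates $H_{k+1}$ of such an end of the fibre, and $\iota^*\beta$ vanishes on all meridians, so these values are zero. The obstruction for $h'$ lies in a sum of copies of $H^{j-k-1}(A\times S)$. This group vanishes by \eqref{eq:low}, since $0<j-k-1<2k$.

So $\varphi\Phi$, reparametrised over $S$, is a test homotopy in $M\times S$ to which Lemma \ref{l:vanish} applies. Hence $\dpn(\Phi)=0$, which contradicts Step 3.
\end{proof}

\section{Classes of maps with non-equivalent fibrations}\label{s:ex}

\subsection{Isolated singularities with target $\bR^3$}

\begin{theorem}\label{t:three}
For every even $m\ge12$ there is a polynomial map $G:(\bR^m,0)\to(\bR^3,0)$ with an isolated singularity and $\rho$-regular $\Psi_G$ whose tube and sphere fibrations are not topologically equivalent.
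\end{theorem}

\begin{proof}
Take $k=1$, $j=3$, $n=m-3$ and $l=n-6$. By Propositions \ref{p:real} and \ref{p:twist} it suffices to find a model of type (i).

A bundle over $S^2$ with compact fibre $F$ and trivialised boundary is closed up by $\partial F\times D^3$ to a manifold $X$. This manifold has a map $g$ to $\bR^3$ with $0$ as a regular value, such that $g/\|g\|$ is the interior of the bundle. Suppose we remove from the fibres a framed family of points, or of proper arcs with fixed ends. This changes $X$ by a surgery on the $2$-sphere, or on the $3$-sphere $I\times S^2\cup\partial I\times D^3$, which the family sweeps out.

\smallskip\noindent
\emph{Step 1.} Start with the trivial bundle with fibre $M_1=(S^2\times D^{n-2})\,\natural\,(S^3\times D^{n-3})$. Then $X=(S^2\times S^n)\,\#\,(S^3\times S^{n-1})$. Over $b\in S^2$, remove the point $(b,0)$ from the first summand and the arc $x\mapsto(\lambda_b(x),a(x))$ from the second. Here $\lambda:S^2\to\Omega S^3$ is adjoint to a map of degree one, and $a$ is a fixed short proper arc near $\partial D^{n-3}$. Both families can be framed, because $M_1$ is parallelisable and $\pi_2SO(n-1)=0$.

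The two swept spheres are homotopic, and so isotopic, to $S^2\times\mathrm{pt}$ and $S^3\times\mathrm{pt}$ in their summands. Any change of framing of these extends to a diffeomorphism of the corresponding product of spheres. Hence the two surgeries give the standard sphere $S^{n+2}$.

\smallskip\noindent
\emph{Step 2.} Consider the bundle whose fibre over $b$ is $D^3$ minus small balls around $0$ and $b/2$. Closing it up along the two inner boundary components gives a $5$-manifold $X_0$ with boundary $S^2\times S^2$. Closing up the outer one as well gives the result of surgery on $S^2\times S^3$ along a sphere homotopic to $S^2\times\mathrm{pt}$.

Homotopic embedded $2$-spheres in a simply connected $5$-manifold are isotopic \cite{Hae}. So this closed manifold is $S^5$, and $X_0$ is the exterior of an unknotted $2$-sphere in it. Since $\pi_2SO(3)=0$, we get $X_0\cong D^3\times S^2$ relative to the boundary.

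Embed $A\times D^3=S^3\times(S^l\times D^3)$ in $S^3\times D^{n-3}$, away from the arcs. Remove $A_0=A\times\{0\}$ and $A_1=A\times\{b/2\}$ from the fibre over $b$. This replaces $A\times D^3\times S^2$ by $A\times X_0$, so the closed manifold is still $S^{n+2}=S^{m-1}$.

\smallskip\noindent
\emph{Step 3.} We make the map odd by Looijenga's doubling \cite{Lo}. Choose a point of the zero set in $\partial M_1$, away from the arcs, and a small ball of $\bR^{n-1}\times\bR^3$ around it on which the map is the projection. Identify this ball with the southern hemisphere, and rescale the map so that it is independent of the latitude near the equator. Keep it on the northern hemisphere and extend it to an odd map $g$.

The new fibre over $b$ is the boundary connected sum of the old fibres over $b$ and $-b$. Thus $E=(M\times S^2)\m L$, where $M=\Int(M_1\,\natural\,M_1)$, and each fibre of $L$ consists of two points, two arcs and four copies of $A$. Splitting an interval off every disc factor gives $M=M'\times\bR$. For $U$ we take the interiors of the two summands $S^3\times D^{n-3}$.

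Conditions (M1), (M4) and (M5) are clear. The manifolds $A\times\{xb\}$, $0<x<1/2$, give (M3). For (M2), the two point ends have second Betti number $0$. The outer end is a cylinder on the connected sum of two copies of
\[
(S^2\times S^{n-3})\,\#\,(S^3\times S^{n-4})\,\#\,(S^1\times S^{n-2}),
\]
whose second Betti number is $2$. So $g$ is a model.
\end{proof}

\subsection{Maps with highly connected fibres}
The bound $2k-1$ of Theorem \ref{t:main} cannot be raised for any $k$.

\begin{theorem}\label{t:sharp}
For every $k\ge1$ and every sufficiently large even $m$ there is an admissible polynomial map $G:(\bR^m,0)\to(\bR^{2k+1},0)$, with $\Disc G=\{0\}$, $V_G\not\subset\Sing G$ and $k$-connected fibre, whose tube and sphere fibrations over $S^{2k}$ are not topologically equivalent.
\end{theorem}

\begin{proof}
Take $l\ge k+3$ in \S\ref{ss:dp}. Write
\[
x=(x^1,x^2,x^3,x^4)\in\bR^{k+2}\times\bR^{k+2}\times\bR^{j+1}\times\bR^{l-k-3}=\bR^n.
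\]
Let $M$ be the set where $x^1$, $x^2$ and $x^3$ are all non-zero. Let $U\subset M$ be the subset where the first coordinates of $x^1$ and $x^2$ have positive product. Both are cones, which provides the factor $\bR$, and $U\simeq S^j\sqcup S^j$.

In the space of $(x^1,x^2,x^4)$ take two small concentric round $l$-spheres $\Sigma_0$, $\Sigma_1$ in a common $(l+1)$-plane, where those two coordinates are positive. Put $A_i=\{\|x^3\|=1\}\times\Sigma_i$ and
\[
F^\circ=M\m(A_0\cup A_1\cup-A_0\cup-A_1).
\]
This is the complement in $\bR^n$ of a set of codimension $k+2$, so it is $k$-connected.

Choose an even polynomial $Q_0\ge0$ with zero set $\bR^n\m F^\circ$. For $y\in\bR^p$ put
\[
Q(x,y)=\|y\|^{\deg Q_0}\,Q_0(x/\|y\|),\qquad g(x,y)=Q(x,y)\,y.
\]
Then $g$ is an odd homogeneous polynomial map. On the unit sphere, $(x/\|y\|,y/\|y\|)$ identifies $g/\|g\|$ with the projection $F^\circ\times S\to S$. The points $(x,0)$ with $Q(x,0)\ne0$ are regular points of $g$ in $K$.

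We check (ii). Let $f=\|g\|^2$ on the sphere. By the \L ojasiewicz gradient inequality, the field $f\nabla f/\|\nabla f\|^2$ is defined and bounded near $K$, off $K$. Since $f$ is $O(p)$-invariant, this field preserves $y/\|y\|$, and so $dg$ maps it to $g/2$. The infinitesimal rotations of $y$ are bounded fields which $dg$ maps to the corresponding rotations of $g$. Together these give (ii).

Finally $M\cong S^{k+1}\times S^{k+1}\times S^j\times\bR^{l-k}$, so its only end has $(k+1)$-st Betti number at least $2$. This gives (M2). The spheres between $\Sigma_0$ and $\Sigma_1$ give (M3), and the other conditions are clear. So $g$ is a model, and Propositions \ref{p:real} and \ref{p:twist} apply.
\end{proof}

\subsection{The octonionic Hopf map}
When the link is empty, pseudoisotopies of a disc cannot be pushed to infinity. This makes the exception in Theorem \ref{t:isol}(a) necessary.

\begin{theorem}\label{t:hopf}
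There is a polynomial map $G:(\bR^{16},0)\to(\bR^9,0)$ with an isolated singularity, $V_G=\{0\}$ and $\rho$-regular $\Psi_G$ whose tube and sphere fibrations are not equivalent.
\end{theorem}

\begin{proof}
Let $g:S^{15}\to S^8\subset\bR^9$ be the Hopf map. It is even, and it is a linear $S^7$-bundle, with some clutching class $c\in\pi_7\Diff(S^7)$.

By Botvinnik and Watanabe \cite[Theorems 1.1 and 1.3]{BW}, some element of $\pi_7P(D^7)$ has a top end $\xi$ of infinite order in $\pi_7\Diff_\partial(D^7)$. This is their case $d=7$, $k=2$, where the space $\mathcal A_2^{\mathrm{odd}}$ of trivalent graphs has dimension one. Since $\Diff(S^7)\simeq O(8)\times\Diff_\partial(D^7)$, the class $\xi$ has infinite order in $\pi_7\Diff(S^7)$.

Twist by $r$ times this element, using a small disc $C\subset S^7$. The antipodal map acts on the fibre as $-1\in SO(8)$, so the two halves of the twist contribute equally, and the new clutching class is $c\pm2r\xi$. The group $\pi_0\Diff(S^7)$ is finite \cite{Ce,KM}. Hence only finitely many clutching classes give bundles equivalent to the Hopf bundle. Take $r$ large and apply Proposition \ref{p:real}.
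\end{proof}

\begin{remark}\label{r:field}
By \cite[Theorem 4.3]{ART}, none of the maps of this section has a Milnor vector field. The effect of the unequal degrees is easiest to see for $p=2$. Let $G_1$, $G_2$ be homogeneous of degrees $e$, $3e$. Suppose that at some point of the unit sphere they are positive and satisfy $d\log G_2=2\,d\log G_1\neq0$ on the tangent space of the sphere. Then $G$ and $\Psi_G|S^{m-1}$ are submersions there. Along the whole ray through this point we have
\[
d\log G_2-2\,d\log G_1=e\,d\log\|x\|.
\]
On vectors tangent to the fibres of $\Psi_G$ this reads $d\log\|G\|=-e\,d\log\|x\|$, so $\|G\|$ and $\|x\|$ cannot increase together. The Curve Selection Lemma does not exclude such a ray, because the ray lies in no single fibre of $\Psi_G$.
\end{remark}

\end{document}
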